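\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\pD}{\mathcal D}
\newcommand{\st}{\,|\;}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The p-divisor of a Cox ring]{A Short Proof of the Formula for the P-Divisor of a Cox Ring}
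\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cox ring, polyhedral divisor, Chow quotient}

\begin{abstract}
Altmann and Wi\'sniewski expressed the polyhedral divisor of the Cox ring of
a Mori dream space through stabilized multiplicities of linear systems. We
derive their theorem directly from the definitions. Generators of the Cox
ring give the inequalities of the polyhedral coefficients, and the affine
charts of the GIT quotients give semiampleness. The birational theory of Mori
dream spaces is not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $Z$ be a Mori dream space (MDS). By this we mean a normal, projective,
$\Q$-factorial complex variety whose class group $\Cl(Z)$ is free of finite
rank and whose Cox ring
$$
\Cox(Z)=\bigoplus_{D\in\Cl(Z)}\Gamma(Z,\cO(D))
$$
is finitely generated. The grading makes a torus act on $X=\Spec\Cox(Z)$. In
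the theory of Altmann and Hausen, \cite{AH}, such an action is recorded by a
p-divisor, a divisor with polyhedral coefficients on the Chow quotient $Y$ of
$X$. In our situation $Y$ comes with a birational morphism $\psi:Y\to Z$.

Altmann and Wi\'sniewski determined this p-divisor in
\cite[Thm.~11]{AW}. It is
$$
\pD_{\Cox}=\psi^*+\sum_{E\subset Y}\Delta_E\otimes E,
\qquad
\Delta_E=\{C\in\Cl(Z)^*_\Q\st C\geq-\mult_E^{\rm st}\},
$$
where $\mult_E^{\rm st}$ is the stabilized multiplicity along the prime
divisor $E$, and only finitely many exceptional divisors contribute. Their
proof, the only one we know of, rests on two substantial results. The first is
the structure theorem of Hu and Keel, \cite[Prop.~1.11]{HK}, which makes the
movable part of a divisor semiample on a suitable small modification of $Z$.
The second is the piecewise linearity of $\mult_E^{\rm st}$, due to Ein,
Lazarsfeld, Musta\c{t}\u{a}, Nakamaye and Popa, \cite[Thm.~D]{ELMNP}. A
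duality theory for polyhedra then produces the $\Delta_E$, the formula is shown
to be independent of the small modification, and a limit argument leads from
big to effective classes.

We prove the same statement, Theorem~\ref{main}, without these steps. Apart
from the definitions we use only linear programming duality. The point is
that $Y$ maps, by construction, to the GIT quotient $Y_u$ of every effective
class $u$, and that $Y_u$ has an affine chart for each effective $\Q$-divisor
$D$ of class $u$. If $y\in Y$ lies over the chart of $D$, then $D$ attains the
stabilized multiplicities along all prime divisors through $y$ at once. This
says that $y$ is not a stable base point of $\pD_{\Cox}(u)$. The argument is
the same for all effective classes, whether or not they are big or movable.

Both tools have precedents. Preimages of the affine charts of GIT quotients
are used in the general construction of \cite[Sect.~6]{AH}; we borrow this
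idea, but we do not use the existence theorem proved there. The description of
asymptotic multiplicities by a linear program and its dual, our
Lemma~\ref{lp}, appears for graded systems of ideals in
\cite[Sect.~2]{Erratum}, where the use of duality is credited to Barvinok.
The resulting inequalities are those of \cite[Thm.~7]{AW} when $Z$ is toric,
and Langlois, \cite[Thm.~2.5]{La}, gives their analogue in complexity one.
Our contribution is to show that these two elementary arguments are enough for
the whole theorem.

Section~\ref{setting} contains the definitions, and Section~\ref{proof}
contains the proof and an example. In \cite{AW}, the variety $Y$ and its
exceptional divisors are each given a second description, in terms of small
modifications. Section~\ref{sqm} checks, again without \cite{HK}, that the
descriptions agree. It is not used in the proof of Theorem~\ref{main}.

\section{The setting}\label{setting}

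\subsection{P-divisors}\label{pdiv}
Let $M$ and $N$ be dual lattices, $\sigma\subseteq N_\Q$ a pointed polyhedral
cone, and $Y$ a normal projective variety. A \emph{polyhedral divisor} is a
formal sum $\pD=\sum_E\Delta_E\otimes E$ over the prime divisors of $Y$. Each
$\Delta_E\subseteq N_\Q$ is a polyhedron with tail (recession) cone $\sigma$,
and almost all of them equal $\sigma$. Coefficients are added by Minkowski
addition. For $u\in\sigma^\vee$ one sets
$$
\pD(u):=\sum_E\min\langle\Delta_E,u\rangle\cdot E.
$$
One calls $\pD$ a \emph{p-divisor} if every $\pD(u)$ is $\Q$-Cartier and
semiample, and $\pD(u)$ is big for $u$ in the interior of $\sigma^\vee$. The
algebra it describes is
$\bigoplus_{u\in\sigma^\vee\cap M}\Gamma(Y,\cO(\pD(u)))$. As usual, the
nonzero sections of a $\Q$-divisor $G$ are the rational functions $g$ with
$\dv g+G\geq0$.

\subsection{Generators of the Cox ring}\label{cox}
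From now on $Z$ is an MDS with function field $K$, and $M:=\Cl(Z)$. Fix a
linear section $u\mapsto D_u$ of $\Div(Z)\to M$ and extend it to $M_\Q$. Then
$\Cox(Z)=\bigoplus_{u\in M}R_u$ with $R_u:=\Gamma(Z,\cO(D_u))\subseteq K$.
Choose nonzero homogeneous generators $f_1,\dots,f_n$, of degrees
$w_1,\dots,w_n$, and let
$$
P_j:=\dv f_j+D_{w_j}\geq 0
$$
be their divisors. We call the divisors $\sum_ja_jP_j$ with
$a_j\in\Q_{\geq0}$ \emph{monomial}.

For $u\in M_\Q$, let $|u|_\Q$ be the set of effective $\Q$-divisors of class
$u$. Its members are the divisors $\frac1m\dv g+D_u$ with $m>0$, $mu\in M$ and
$0\neq g\in R_{mu}$. The space $R_{mu}$ is spanned by monomials in the $f_j$,
so $|u|_\Q$ has a monomial member as soon as it is nonempty. Thus the cone of
effective classes is $\Eff(Z)=\cone(w_1,\dots,w_n)$. It has full dimension,
and we put $\sigma:=\Eff(Z)^\vee$.

\subsection{The Chow quotient}\label{chow}
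The GIT quotient of $X=\Spec\Cox(Z)$ for $u\in\Eff(Z)$ is the projective
variety $Y_u:=\Proj\bigoplus_mR_{mu}$, where $m$ runs through the nonnegative
integers with $mu\in M$. Take $D=\frac1m\dv g+D_u\in|u|_\Q$ and put
$Z_D:=Z\setminus\Supp D$. The chart of $Y_u$ defined by $g$ has coordinate ring
$\bigcup_kg^{-k}R_{kmu}=\bigcup_k\Gamma(Z,\cO(kmD))$. In other words, $Y_u$ is
covered by the affine open sets
$$
U_D:=\Spec\Gamma(Z_D,\cO),\qquad D\in|u|_\Q,
$$
and the monomial $D$ already give a cover. The natural maps $Z_D\to U_D$
define a rational map $Z\dashrightarrow Y_u$, which is an isomorphism if $u$
is ample.

A point of $X$ is semistable for $u$ if some monomial of degree $mu$, with
$m>0$, does not vanish there. So
$$
X^{ss}(u)=\{x\in X\st u\in\cone(w_j\st f_j(x)\neq0)\},
$$
and there are only finitely many quotients. An inclusion
$X^{ss}(v)\subseteq X^{ss}(u)$ induces a morphism $Y_v\to Y_u$ compatible with
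the maps from $Z$. As in \cite[Sect.~6]{AH} and \cite[Sect.~1]{AW}, the
\emph{Chow quotient} $Y$ is the normalized main component of the limit of this
inverse system. That is, $Y$ is the normalization of the closure of the image
of $Z$ in the product of the finitely many $Y_u$. The projections are
morphisms $q_u:Y\to Y_u$, and for ample $u$ we get a birational morphism
$\psi:Y\to Z$. We identify the function field of $Y$ with $K$.

The linear map $u\mapsto\psi^*D_u$ is the evaluation of a polyhedral divisor
on $Y$ whose coefficients are translates of $\sigma$. It is denoted by
$\psi^*$.

Following \cite[(5.2)]{AW}, a prime divisor $E\subset Y$ is \emph{exceptional
of the first kind} if $\psi$ contracts it. It is \emph{exceptional of the
second kind} if it is the strict transform of a prime divisor $P\subset Z$
which is non-movable, i.e.\ a component of every member of $|[P]|_\Q$.

\section{The p-divisor of an MDS}\label{proof}

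\subsection{Multiplicities and their polyhedra}\label{mult}
For a prime divisor $E\subset Y$ and a $\Q$-divisor $D$ on $Z$, write
$\lambda_E(D):=\mult_E\psi^*D$. The stabilized multiplicity
$\mu_E=\mult_E^{\rm st}:\Eff(Z)\to\mathbb R_{\geq0}$ and the set $\Delta_E$
are defined by
\begin{align*}
\mu_E(u)&:=\inf\{\lambda_E(D)\st D\in|u|_\Q\},\\
\Delta_E&:=\{C\in N_\Q\st\langle C,u\rangle\geq-\mu_E(u)
\text{ for all }u\in\Eff(Z)\}.
\end{align*}

\begin{lemma}\label{lp}
{\rm (a)} The infimum $\mu_E(u)$ is attained by a monomial divisor.

{\rm (b)} The set $\Delta_E$ is cut out by the $n$ inequalities
$\langle C,w_j\rangle\geq-\lambda_E(P_j)$, so it is a polyhedron with tail
cone $\sigma$. Moreover, $\min\langle\Delta_E,u\rangle=-\mu_E(u)$ for all
$u\in\Eff(Z)$.
\end{lemma}

\begin{proof}
Let $D=\frac1m\dv g+D_u\in|u|_\Q$. Write $g$ as a linear combination of
monomials $f^b=\prod_jf_j^{b_j}$ of degree $mu$. Since $\ord_E$ is a
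valuation, one of them has $\ord_Ef^b\leq\ord_Eg$. Then
$D':=\frac1m\sum_jb_jP_j$ lies in $|u|_\Q$, and
$\lambda_E(D')\leq\lambda_E(D)$. So only monomial divisors matter in the
infimum.

The duality theorem of linear programming, \cite[Sect.~7.4]{Sch}, states that
\begin{multline*}
\min\Big\{\sum_ja_j\lambda_E(P_j)\;\Big|\;a\in\Q^n_{\geq0},\
\sum_ja_jw_j=u\Big\}\\
=\max\big\{-\langle C,u\rangle\;\big|\;C\in N_\Q,\
\langle C,w_j\rangle\geq-\lambda_E(P_j)\text{ for all }j\big\},
\end{multline*}
both extrema being attained, provided that both systems of constraints are
solvable. They are, because $u\in\Eff(Z)$ and $C=0$ is allowed. The left hand
side is $\mu_E(u)$, which proves (a). If $\Delta$ is the polyhedron on the
right, we get $\min\langle\Delta,u\rangle=-\mu_E(u)$ for all $u$, and hence
$\Delta\subseteq\Delta_E$. The reverse inclusion follows from
$\mu_E(w_j)\leq\lambda_E(P_j)$.
\end{proof}

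In particular, $\mu_E$ is continuous and piecewise linear on $\Eff(Z)$. It
therefore agrees with the function of \cite[(5.3)]{AW}, which is defined by the
same infimum on big classes and then extended to the boundary.

\subsection{The theorem of Altmann and Wi\'sniewski}\label{thm}

\begin{theorem}[{\cite[Thm.~11]{AW}}]\label{main}
Let $Z$ be an MDS, and let $Y$ be the Chow quotient of $\Spec\Cox(Z)$. There
are only finitely many exceptional divisors of the first or second kind, and
$\Delta_E=\sigma$ for every other prime divisor $E\subset Y$. The sum
$$
\pD_{\Cox}:=\psi^*+\sum_{E\subset Y}\Delta_E\otimes E
$$
is a p-divisor, and the graded algebra it describes is $\Cox(Z)$.
\end{theorem}

\begin{proof}
\emph{Support.}
The morphism $\psi$ contracts finitely many divisors. A non-movable prime
divisor $P$ is a component of some $P_j$, since $|[P]|_\Q$ has a monomial
member. So there are finitely many exceptional divisors. Any other $E$ is the
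strict transform of a prime divisor $P$ that is not a component of some
$P'\in|[P]|_\Q$. Replacing $P$ by $P'$ in a member of $|u|_\Q$ gives a member
with $\lambda_E=0$. Hence $\mu_E=0$ and $\Delta_E=\sigma$.

By Lemma~\ref{lp}, $\pD:=\pD_{\Cox}$ is thus a polyhedral divisor, and for
$u\in\Eff(Z)$
$$
\pD(u)=\psi^*D_u-F(u),\qquad\text{where}\quad F(u):=\sum_E\mu_E(u)\,E.
$$
The definition of $\mu_E$ gives $0\leq F(u)\leq\psi^*D$ for all $D\in|u|_\Q$.

\smallskip
\emph{Sections.}
Let $u\in\Eff(Z)\cap M$ and $g\in K^*$, and put $D:=\dv_Zg+D_u$. Then
$$
\dv_Yg+\pD(u)=\psi^*D-F(u).
$$
If $D$ is effective, we have just seen that this divisor is effective.
Conversely, if it is effective, then so are $\psi^*D$ and $D=\psi_*\psi^*D$.
Therefore $\Gamma(Y,\cO(\pD(u)))=R_u$ as subspaces of $K$, and the algebra of
$\pD$ is $\Cox(Z)$.

\smallskip
\emph{Semiampleness.}
Let $u\in\Eff(Z)$ and $y\in Y$. Choose $D\in|u|_\Q$ with $q_u(y)\in U_D$. For
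any $D'\in|u|_\Q$ there are $k>0$ and $h\in K^*$ with $k(D'-D)=\dv_Zh$. The
function $h$ has no poles on $Z_D$. So it belongs to the coordinate ring of
$U_D$, and hence it is regular at $y$. For every prime divisor $E$ through $y$
we obtain
$$
\lambda_E(D')-\lambda_E(D)=\tfrac1k\ord_Eh\geq0.
$$
As $D'$ was arbitrary, $\lambda_E(D)=\mu_E(u)$ for all these $E$. Thus the
support of the effective divisor $G_y:=\psi^*D-F(u)\sim_\Q\pD(u)$ misses $y$.

Finitely many of the open sets $Y\setminus\Supp G_y$ cover $Y$. Choose $m>0$
such that $m\pD(u)$ and the corresponding $mG_y$ are integral and linearly
equivalent. Then $m\pD(u)$ is principal on each of these open sets, so it is
Cartier, and the $mG_y$ show that it has no base points.

\smallskip
\emph{Bigness.}
A class $u$ in the interior of $\Eff(Z)$ is the sum of an ample and an
effective class, so $D_u$ is big. The multiples of $\pD(u)$ have the same
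sections as those of $D_u$, so $\pD(u)$ is big as well.
\end{proof}

\begin{remark}
A semiample $\Q$-divisor $G$ is determined by the sections of its multiples:
$-\mult_EG$ is the minimum of $\frac1m\ord_Eg$ over all $m>0$ and
$0\neq g\in\Gamma(Y,\cO(mG))$. Hence $\pD_{\Cox}$ is the only p-divisor on $Y$
whose spaces of sections are the $R_u\subseteq K$. A different choice of
$u\mapsto D_u$ adds a principal polyhedral divisor to $\psi^*$ and leaves the
$\Delta_E$ unchanged. The proof also applies, word for word, to any projective
resolution of $Y$, where each single $E$ is Cartier.
\end{remark}

\subsection{Example: A threefold with two small models}\label{example}
Let $Z$ be the blow-up of $\PP^3$ in two points, with hyperplane class $H$ and
exceptional planes $E_1,E_2$. Let $L$ be the strict transform of the line
joining the points. By \cite[(5.5)]{AW}, $Y$ is the blow-up of $L$; call its
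exceptional divisor $E_0$. The variety $Z$ is toric, and we take for the $P_j$
its six invariant prime divisors. Their classes are $E_1$, $E_2$, $H-E_1$,
$H-E_2$ and, twice, $H-E_1-E_2$. Only the first two are non-movable, and only
the last two contain $L$.

Describe $C\in N_\Q$ by its values $(h,e_1,e_2)$ on $H,E_1,E_2$. Then $\sigma$
is given by
$$
e_1\geq0,\quad e_2\geq0,\quad h-e_1\geq0,\quad h-e_2\geq0,\quad
h-e_1-e_2\geq0.
$$
By Lemma~\ref{lp}, we get $\Delta_{E_1}$, $\Delta_{E_2}$ and $\Delta_{E_0}$ on
replacing $0$ by $-1$ in the first, second and last inequality, respectively.
Therefore
$$
\pD_{\Cox}=\psi^*+\sum_{i=0}^2\big([0,1]\cdot\ell_i+\sigma\big)\otimes E_i,
$$
where $\ell_0=(1,1,1)$ is the class of $L$, and $\ell_1=(0,-1,0)$ and
$\ell_2=(0,0,-1)$ are the classes of lines in $E_1$ and $E_2$.

\section{Comparison with small modifications}\label{sqm}

An \emph{SQM model} of $Z$ is a normal, projective, $\Q$-factorial variety
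with a birational map from $Z$ that is an isomorphism in codimension one. In
\cite[(5.2)]{AW}, $Y$ is also described as the limit of the SQM models alone,
and the non-movable divisors as those which can be contracted on an SQM model.
The equivalence of these descriptions with (\ref{chow}) is a consequence of
\cite{HK}. We give a direct proof, so that Theorem~\ref{main} is independent of
that paper under either reading. Working with the cones spanned by the degrees
of generators is standard, cf.\ \cite{BH}.

\subsection{Quotients for general classes}\label{general}
For a prime divisor $P\subset Z$ with strict transform $E\subset Y$, write
$\mu_P:=\mu_E$. Call $v\in\Eff(Z)$ \emph{general} if it lies in no proper
subspace of $M_\Q$ spanned by some of the $w_j$.

\begin{lemma}\label{gen}
If $v$ is general, then $Y_v$ is normal, $\Q$-factorial and birational to $Z$.
Its prime divisors are exactly the strict transforms of the prime divisors
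$P\subset Z$ with $\mu_P(v)=0$.
\end{lemma}

\begin{proof}
Let $D=\sum_ja_jP_j\in|v|_\Q$ be monomial. The $w_j$ with $a_j>0$ span $M_\Q$
and vanish in the quotient $\Cl(Z_D)$ of $M$. So $\Cl(Z_D)$ is finite. In
particular, some ample line bundle is trivial on $Z_D$, and hence $Z_D\to U_D$
is an open embedding, \cite[5.1.2]{EGA}. The normal affine variety $U_D$ has
the same regular functions as $Z_D$, so $U_D\setminus Z_D$ contains no divisor.
Thus $\Cl(U_D)=\Cl(Z_D)$ is finite, and $U_D$ is $\Q$-factorial.

These charts cover $Y_v$. So the prime divisors of $Y_v$ are those of $Z$ which
meet $Z_D$ for some monomial $D\in|v|_\Q$. By Lemma~\ref{lp}(a), they are the
$P$ with $\mu_P(v)=0$.
\end{proof}

\subsection{The limit and its exceptional divisors}\label{compare}

\begin{corollary}\label{agree}
{\rm (a)} Every SQM model is one of the $Y_u$, and for every $u\in\Eff(Z)$
there is an SQM model $Z'$ such that $Z'\dashrightarrow Y_u$ is a morphism.
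Hence $Y$ is the normalized closure of the image of $Z$ in the product of the
SQM models.

{\rm (b)} A prime divisor $P\subset Z$ is non-movable if and only if it is
contracted by a birational morphism from an SQM model onto a normal projective
variety.
\end{corollary}

\begin{proof}
(a) An SQM model has the same spaces $R_u$ as $Z$, so it equals $Y_u$ for any
$u$ that is ample on it.

Let $\Mov(Z)\subseteq\Eff(Z)$ be the common zero set of all $\mu_P$. It is a
convex cone, because the $\mu_P$ are nonnegative and sublinear. It contains the
ample classes, so it has full dimension and the general classes are dense in
it. Given $u\in\Eff(Z)$, put $B:=\sum_P\mu_P(u)P$ and $u':=u-[B]$. Then
$|u|_\Q=B+|u'|_\Q$, so $u'\in\Mov(Z)$. For sufficiently divisible $m$,
multiplication by the section defining $mB$ identifies $R_{mu'}$ with $R_{mu}$,
so $Y_{u'}=Y_u$.

Choose a general $v\in\Mov(Z)$ so close to $u'$ that every cone spanned by some
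of the $w_j$ which contains $v$ also contains $u'$. This is possible since
these cones are closed and finite in number. Then
$X^{ss}(v)\subseteq X^{ss}(u')$, which gives a morphism $Y_v\to Y_{u'}=Y_u$. By
Lemma~\ref{gen}, $Y_v$ is an SQM model. It follows that the closure of the
image of $Z$ in the product of all $Y_u$ is the graph of a morphism on its
closure in the product of the SQM models. This proves the last assertion.

(b) If $P$ is non-movable, then $\mu_P([P])>0$ by Lemma~\ref{lp}(a). By
continuity, $\mu_P(v)>0$ for some general $v$. By Lemma~\ref{gen}, the morphism
$Z'\to Y_v$ from (a) is birational and contracts $P$. Conversely, suppose that
a birational morphism $Z'\to W$ as in the statement contracts $P$. A rational
function whose only pole on $Z$ is $P$ is then regular on $W$, hence constant.
So $|[P]|_\Q=\{P\}$.
\end{proof}

\end{document}
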